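# Intrinsic Ratchets at Arbitrary Amplitude and Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the drift of a heavy asymmetric particle in an ideal gas under unbiased periodic forcing of any strength. It follows from one first-order equation, with a relative error that we prove to be of the order of the mass ratio, uniformly in amplitude and period. One shape moment fixes the direction of motion, unless that moment is itself of the order of the mass ratio, in which case the current can reverse. Under load, the efficiency can approach one.

## Introduction

Most Brownian motors owe their direction of motion to an asymmetric potential [1]. Van den Broek, Eichhorn and Van den Broeck showed that the shape of the particle can play this role, and called the resulting device an intrinsic ratchet [2]. From two coupled moment equations they obtained, for a square wave of amplitude $f_0$ and period $\tau$, the drift

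$$v_{\rm net}\simeq\alpha f_0^2\Big(1-\frac4\tau\tanh\frac\tau4\Big),\tag{1}$$

where $\alpha$ measures the asymmetry. Plyukhin derived the same moment equations from Hamiltonian dynamics [3]. Maire and Pagonabarraga extended the kinetic description to coupled translation and rotation in nonequilibrium baths [4]. These theories stop at the first nonlinear order and carry no error estimate. Rectification by nonlinear friction has also been studied for Langevin models [5] and for magnetic domain walls [6].

In this letter we solve the kinetic model behind eq. (1) [7,8] for a heavy particle at all amplitudes and periods. We use the macroscopic limit of van Kampen and Kurtz [9,10] and the comparison of generators familiar from mean-field theory [11,12]. The usual bounds of that theory are not sufficient here. They give an absolute error of the order of the mass ratio, and in the corresponding units the drift (1) is itself of that order. Our main result is a bound on the *relative* error, which holds from arbitrarily weak to arbitrarily strong forcing.

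## Equations of motion

A convex body of mass $M$ moves along the $z$-axis in an ideal gas of particles of mass $m$ at temperature $T$. As in the kinetic theory underlying [2], collisions are elastic, specular and uncorrelated. We write $\mu=\varepsilon^2=m/M$. The unit of time is the relaxation time of [2], and the unit of velocity is the thermal speed $\sqrt{k_BT/m}$ of the *gas*. Our velocity and force are thus $V=\varepsilon v$ and $F=\varepsilon f$.

Let $c$ be the $z$-component of the outward normal. Let $\nu$ be the distribution of $c$ over the surface, normalized by $\int c^2d\nu=\sqrt{\pi/8}$. Since the surface is closed, $\int c\,d\nu=0$. A gas particle with normal velocity $u$ hits the body at relative speed $g=cV-u>0$ and changes $V$ by $-\kappa g$, with $\kappa=2\mu c/(1+\mu c^2)$. Averages obey the Boltzmann-Lorentz equation $d\langle h\rangle/dt=\langle Fh'+Lh\rangle$, where

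$$Lh(V)=\frac1\mu\int d\nu\int_0^\infty dg\,g\,\phi(g-cV)\,[h(V-\kappa g)-h(V)].\tag{2}$$

Here $\phi$ is the standard normal density, and $\Phi$ will denote its distribution function. A collision preserves the joint Maxwellian of $V$ and $u$ and reverses $g$. Hence $\langle Lh\rangle_{\rm eq}=-\mu^{-1}\langle Vh\rangle_{\rm eq}\int c\,d\nu=0$, where "eq" refers to the centred Gaussian of variance $\mu$.

In terms of the geometric moments $\sigma_n$ of [2], we set

$$a_n=\int(-c)^nd\nu=\sqrt{\pi/8}\,\sigma_n/\sigma_2,\qquad a=a_3=\alpha/\varepsilon .$$

Below, $b$ and $C$ are positive constants that may change from line to line. They depend only on the waveform of the force and on upper bounds for $\max|c|$ and $\int d\nu$. We write $x\asymp y$ for $by\le x\le Cy$.

Define $\psi_n(x)=\int_0^\infty g^n\phi(g-x)\,dg$, so that $\psi_n'=n\psi_{n-1}$. The mean drag is

$$R_\mu(V)=-LV=\int d\nu\,\frac{2c\,\psi_2(cV)}{1+\mu c^2}.$$

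Its limit $R=R_0$ is the classical free-molecular drag [13]. We have $R(0)=0$ and $R'(0)=1$, and $R''$ and $R'''$ are bounded. Both signs of $c$ carry weight, since $\int c_\pm d\nu\ge\sqrt{\pi/8}/(2\max|c|)$, where $c_\pm=\max(\pm c,0)$. Therefore

$$R'(V)=4\int c^2\psi_1(cV)\,d\nu\asymp1+|V|.\tag{3}$$

The elementary identity $\psi_2(x)+\psi_2(-x)=1+x^2$ gives

$$R(V)=Q(V)-aV^2,\qquad Q\ \text{odd}.\tag{4}$$

The asymmetric part of the drag is thus exactly quadratic, at every speed and for every shape. The derivative $Q'(V)=\frac12[R'(V)+R'(-V)]$ is even and convex, so $Q'\ge1$. Near the origin, $Q=V+qV^3/6+O(V^5)$ with $q=\sigma_4/\sigma_2$.

We consider forces $F=F_0w(t/\tau)$ with $w$ piecewise continuous, $|w|\le1$ and $w(x+\frac12)=-w(x)$. We assume that $w$ has finitely many switching points per period. Between them $w$ keeps its sign, and $|w(x)|\ge b\,d(x)$, where $d$ is the distance to the nearest switching point. Square, harmonic and sawtooth waves all qualify.

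By eq. (3), the equation

$$\dot U=F(t)-Q(U)+aU^2\tag{5}$$

has a unique periodic solution. Let $A=\max|U|$, and let a bar denote the average over a period. The true drift is $V_{\rm net}=\overline{\langle V\rangle}$, taken in the periodic state of the kinetic equation.

**Main result.** *There is a $\mu_0>0$ such that for all $\mu\le\mu_0$, all $F_0>0$ and all $\tau>0$,*

$$|V_{\rm net}-\overline U|\le C\mu\,\frac{A^2}{1+A}.\tag{6}$$

*Moreover, $\overline U$ has the sign of $a$, and*

$$|\overline U|\asymp|a|\frac{A^2}{1+A},\qquad A\asymp\min\big(F_0\tau,\,F_0,\,\sqrt{F_0}\big).\tag{7}$$

*For $a\ne0$ it follows that, uniformly in $F_0$ and $\tau$,*

$$V_{\rm net}=\overline U\,[1+O(\mu/|a|)].\tag{8}$$

*In particular, if $|a|>C\mu$, no choice of amplitude or period reverses the current.*

We first solve eq. (5) for a square wave. We then prove eq. (7), and finally eq. (6).

## Square-wave forcing

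For $F=\pm F_0$, the velocity $U$ rises from $U_-$ to $U_+$ in one half-period and returns in the other. Separation of variables gives two conditions for $U_\pm$, together with the drift:

$$\int_{U_-}^{U_+}\frac{dU}{F_0\mp R(U)}=\frac\tau2,\qquad \overline U=\frac{2F_0}\tau\int_{U_-}^{U_+}\frac{U\,dU}{F_0^2-R(U)^2}.\tag{9}$$

This replaces eq. (1) at all amplitudes. Three limits are instructive.

First, slow forcing gives $\overline U=\frac12[R^{-1}(F_0)+R^{-1}(-F_0)]$. Inverting the series for $R$, we find

$$\overline U=aF_0^2\big[1+(5a^2-\tfrac56q)F_0^2+O(F_0^4)\big].\tag{10}$$

The moment equations of [2], taken beyond their stated range, give $aF_0^2/(1-a^2F_0^2)$ instead. For a cone of half-angle $\theta$ with its apex in the positive direction, $a=\sqrt{\pi/8}\,(1-\sin\theta)$ and $q=(1+\sin^3\theta)/(1+\sin\theta)$. For the $30^\circ$ cone of [2], the coefficient in eq. (10) is $-0.134$, whereas the moment equations give $+0.098$.

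Second, their pole at $aF_0=1$ is absent. At large speed $R=\pm\beta_\pm V^2+O(1)$ for $V\gtrless0$, with $\beta_\pm=2\int c_\pm^3d\nu$. Slow, strong forcing therefore gives

$$\overline U\simeq\tfrac12\sqrt{F_0}\,\big(\beta_+^{-1/2}-\beta_-^{-1/2}\big).\tag{11}$$

For a cone, $\beta_+/\beta_-=\sin^2\theta$, and at $30^\circ$ eq. (11) reads $\overline U\simeq0.55\sqrt{F_0}$. The drift can thus exceed the thermal speed of the gas, which is $1/\varepsilon$ times that of the particle.

Third, let $\tau\to0$ at fixed $G=F_0\tau/4$. Then $U$ sweeps the interval $[\overline U-G,\overline U+G]$ uniformly. For $G\gg1$, the condition $\overline{R(U)}=0$ becomes $\beta_+(G+\overline U)^3=\beta_-(G-\overline U)^3$, so that

$$\overline U\simeq\frac{F_0\tau}4\,\frac{1-z}{1+z},\qquad z=(\beta_+/\beta_-)^{1/3}.\tag{12}$$

## General periodic forcing

To prove eq. (7), we compare $U$ with its image $\tilde U(t)=-U(t+\tau/2)$ under the usual shift symmetry [14]. By eq. (4), $\tilde U$ solves eq. (5) with $a$ replaced by $-a$. The difference $\Delta=U-\tilde U$ has mean $2\overline U$ and obeys

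$$\dot\Delta=-k\Delta+a(U^2+\tilde U^2),\qquad k=\frac{Q(U)-Q(\tilde U)}{U-\tilde U}.\tag{13}$$

Here $1\le k\le Q'(A)$ and $k\asymp1+|U|+|\tilde U|$. If $a=0$, then $\Delta=0$. Otherwise the periodic solution has the sign of $a$ at all times, and averaging eq. (13) yields

$$\frac{\overline{U^2}}{Q'(A)}\le\frac{\overline U}a\le\overline{U^2}.\tag{14}$$

Since $U^2+\tilde U^2\le CkA^2/(1+A)$, eq. (13) also gives $|\Delta|\le C|a|A^2/(1+A)$. This is the upper bound on $|\overline U|$.

For the lower bound we show that $B=(\overline{U^2})^{1/2}$ is comparable to $A$. The periodic solution lies in the invariant interval $|R(U)|\le F_0$, so $A+A^2\le CF_0$ and $|\dot U|\le2F_0$. It has a zero, because $\overline{R(U)}=0$, and hence $A\le2F_0\tau$.

Now choose a smooth periodic $\chi$ with $\int_0^1w\chi=1$. Multiplying eq. (5) by $\chi(t/\tau)$ and averaging gives $F_0=\overline{R(U)\chi}-\overline{U\chi'}/\tau$. Altogether,

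$$b\,(A/\tau+A+A^2)\le F_0\le C\,(B/\tau+B+B^2).\tag{15}$$

Since $B\le A$, this forces $B\asymp A$ and gives the stated size of $A$. With eq. (14), it completes the proof of eq. (7).

We can now locate the earlier theory. For $A\ll1$ we have $\Delta=O(A^2)$ and $k=1+O(A^2)$. The mean $X=(U+\tilde U)/2$ obeys $\dot X=F-X+O(A^3)$. If $U_{\rm lin}$ is the periodic solution of $\dot U_{\rm lin}=F-U_{\rm lin}$, then eqs. (8) and (14) give

$$V_{\rm net}=a\,\overline{U_{\rm lin}^2}\;\big[1+O(A^2+\mu/|a|)\big].\tag{16}$$

The leading term reproduces eq. (1) and the harmonic and sawtooth formulas of [2]. They are therefore accurate when $\varepsilon f_0\min(1,\tau)\ll1$ and $\mu\ll|a|$.

## Microscopic fluctuations

We turn to eq. (6). The deviation $Y=V-U(t)$ is a Markov process with generator

$$\mathcal L_Uh(y)=R(U)h'(y)+\frac1\mu\int d\nu\int_0^\infty dg\,g\,\phi\big(g-c(U+y)\big)[h(y-\kappa g)-h(y)].\tag{17}$$

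It depends on the force only through $U$, and $\mathcal L_0=L$.

Let $p\ge2$ be even and put $K=1+|U|+|y|$. Only finitely many values of $p$ will be needed, so one $\mu_0$ serves for all. We use three estimates:

- $(y-s)^p-y^p\le-psy^{p-1}+C(y^{p-2}s^2+s^p)$;
- $y[R(U+y)-R(U)]\ge bKy^2$, by eq. (3);
- $|R_\mu-R|\le C\mu K^2$ and $\psi_n\le CK^n$ at the arguments that occur.

Together they give

$$\mathcal L_Uy^p\le K\big[-by^p+C(\mu K|y|^{p-1}+\mu K^2y^{p-2}+\mu^{p-1}K^p)\big].\tag{18}$$

By Young's inequality, the square bracket is at most $-by^p+C(\varepsilon K)^p$. For small $\mu$ this is at most $-b(y^p-y_*^p)$, with $y_*=C\varepsilon(1+A)$. Since $K$ increases with $|y|$,

$$\mathcal L_Uy^p\le-b\,(1+|U|+y_*)(y^p-y_*^p).$$

This is a geometric drift condition. In addition, two collisions with opposite signs of $c$ give a transition density over one period that is bounded below on compact sets. By Harris' theorem [15], these two properties imply a unique attracting periodic state. Averaging the last inequality in that state gives

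$$\langle Y^p\rangle\le C\mu^{p/2}(1+A)^p.\tag{19}$$

This step holds for any bounded periodic force, biased or not.

The mean $y_1=\langle Y\rangle$ obeys

$$\dot y_1=R(U)-\langle R_\mu(U+Y)\rangle=-R'(U)y_1+O\big(\mu(1+A)^2\big).$$

Consequently

$$|y_1(t)|\le C\mu(1+A)^2\,\mathcal T(t),\qquad \mathcal T(t)=\int_0^\infty d\ell\;e^{-\int_{t-\ell}^tR'(U)\,ds}\le C.\tag{20}$$

For $A\ge1$, eq. (6) follows once we show $\overline{\mathcal T}\le C/A$. With $d=d(t/\tau)$, we claim that

$$\int_{t-\ell}^t(1+|U|)\,ds\ge bA\sqrt d\;\ell-C.\tag{21}$$

For $\ell\ge\tau$ this holds because $\overline{|U|}\ge B^2/A\ge bA$.

For $\ell<\tau$, the interval $[t-\ell,t]$ contains a subinterval $J$ of length at least $b\ell$ on which $F$ has one sign and $|F|\ge F_1=bF_0d$. Indeed, if $\ell\le d\tau/2$ we take the whole interval. Otherwise we cut it at the switching times and take the middle third of the longest piece.

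Suppose $F>0$ on $J$, the other case being analogous, and define $x$ by $R(x)=F_1/2$. Whenever $U\le x$ we have $\dot U\ge F_1/2$. Hence $U$ spends a time at most $4x/F_1$ in $[-x,x]$, and

$$\int_J(1+|U|)\,ds\ge(1+x)|J|-4x^2/F_1.$$

Equation (3) gives $x^2\le CF_1$ and $1+x\ge b\sqrt{F_1}$, while eq. (15) gives $F_0\ge bA^2$. This proves eq. (21).

It follows that $\mathcal T\le C/(A\sqrt d)$. Since $d^{-1/2}$ is integrable over a period, eq. (6) holds for $A\ge1$.

## Fluctuations near equilibrium

For $A\le1$, eq. (20) gives only $\overline{y_1}=O(\mu)$. We must gain a factor $A^2$, and we do so by expanding around the exact equilibrium process $P_t=e^{tL}$.

For even $p\ge2$, set $W_p=1+y^p$ and

$$\|h\|_{n,p}=\max_{1\le j\le n}\ \sup_y\frac{|h^{(j)}(y)|}{W_p(y)}.$$

We first show that, for $n,p\le4$,

$$\|P_th\|_{n,p}\le Ce^{-\lambda t}\|h\|_{n,p},\tag{22}$$

with $C$ and $\lambda>0$ independent of $\mu\le\mu_0$.

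Writing the difference in eq. (2) as an integral of $h'$ gives

$$Lh=-\frac1\mu\int d\nu\,\kappa\int_0^\infty dg\,N(g,cy)\,h'(y-\kappa g),\qquad N(g,x)=\int_g^\infty s\,\phi(s-x)\,ds.$$

We have $\int N\,dg=\psi_2(x)$ and $\partial_xN=g\phi(g-x)+\Phi(x-g)$. For $i\ge1$ it follows that

$$\int_0^\infty g^l\,|\partial_x^iN|\,dg\le C(1+|x|)^{l+1}.\tag{23}$$

By Leibniz' rule, the derivatives $h_j=\partial_y^jP_th$ satisfy

$$\partial_th_j=(L-jM_1)h_j-\sum_{i=2}^j\binom jiM_ih_{j-i+1},\tag{24}$$

where

$$M_ih=\frac1\mu\int d\nu\,\kappa c^i\int_0^\infty dg\,\partial_x^iN(g,cy)\,h(y-\kappa g).$$

By eq. (23), the modulus of the kernel of $M_i$ maps $W_p$ to at most $C(1+|y|)W_p$.

The operator $L-jM_1$ has the same loss rate as $L$, namely $\Lambda=\mu^{-1}\int\psi_1(cy)\,d\nu$. Its gain kernel is $\mu^{-1}[(1-\delta)g\phi-\delta\Phi]$, with $0\le\delta=j\kappa c\le C\mu$. Let $\hat L_j$ be the operator obtained by replacing this kernel by its modulus, and write

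$$|(1-\delta)g\phi-\delta\Phi|=g\phi+\delta(\Phi-g\phi)-2\min\{(1-\delta)g\phi,\ \delta\Phi\}.$$

The three terms contribute to $\hat L_jW_p$ as follows.

- The first, together with the loss term, gives $LW_p$. By eq. (18), this is at most $-b(1+|y|)y^p+C\mu(1+|y|)W_p$.
- The second has zero integral over $g$, because $\Phi$ and $g\phi$ both integrate to $\psi_1$. It therefore acts only on $W_p(y-\kappa g)-W_p(y)$, and contributes at most $C\mu(1+|y|)W_p$.
- The third is never positive. For $|y|\le1$ and small $\mu$, the range $1\le g\le2$ alone contributes less than $-b$.

For small $\mu$ there is thus a $\lambda>0$ such that

$$\hat L_jW_p\le-3\lambda(1+|y|)W_p.\tag{25}$$

To apply a maximum principle we need a crude bound at infinity, which may depend on $\mu$ and $t$. Parametrize a path by its collision times and the values $(c_i,g_i)$. A change of the starting point $y$ then translates the whole path. The path density is $\prod_i\mu^{-1}g_i\phi(u_i)\,e^{-\int\Lambda\,ds}$, and the $y$-derivatives of its logarithm are bounded by $C_\mu[t+\sum_i(1+|u_i|)]$.

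Collisions, weighted with any power of $1+|u_i|$, occur at a rate at most $C_\mu(1+|V|)$. By eq. (18), the $l$th moment of the sum is therefore $O((1+|y|)^l)$. Hence $h_j$ exists and is $O((1+|y|)^{p+1+j})$, locally uniformly in $t$.

Now take an even $p'>p+n+1$ and $\zeta>0$, and compare $|h_j|$ with

$$2\|h\|_{n,p}\,\Gamma^je^{-\lambda t}\,(W_p+\zeta W_{p'}).$$

Choose $\Gamma\ge1$ so large that the sum in eq. (24) uses at most one of the three units of $\lambda(1+|y|)$ in eq. (25). By the crude bound, a first contact between $|h_j|$ and the comparison function would occur at finite $y$. There, eqs. (24) and (25) make $|h_j|$ decrease at relative rate at least $2\lambda$. This is faster than the comparison function decreases, so no contact occurs. Letting $\zeta\to0$ proves eq. (22).

Next we estimate the perturbation $\mathcal D_U=\mathcal L_U-L$. For $i=1,2$, its derivatives $\mathcal B_i=\partial_U^i\mathcal L_U$ are

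$$\mathcal B_ih=R^{(i)}(U)h'(y)-\frac1\mu\int d\nu\,\kappa c^i\int_0^\infty dg\,\partial_x^iN\big(g,c(U+y)\big)\,h'(y-\kappa g).$$

For $|U|\le1$, eq. (23) gives $\|\mathcal B_ih\|_{n,p+2}\le C\|h\|_{n+1,p}$. At $y=0$ the two terms nearly cancel. Replacing $h'(-\kappa g)$ by $h'(0)$ costs $O(\mu)\|h\|_{2,p}$ and leaves $[R^{(i)}-R_\mu^{(i)}](U)\,h'(0)$, which is of the same order.

Let $\langle\cdot\rangle_t$ denote the periodic law of $Y(t)$. For $A\le1$, eqs. (19) and (20) show that $\langle y\rangle_t$ and $\langle y^2W_{p+2}\rangle_t$ are $O(\mu)$. The same is true in equilibrium. A Taylor expansion of $\mathcal B_ih$ about $y=0$ then gives, for either law,

$$|\langle\mathcal B_ih\rangle|\le C\mu\|h\|_{3,p},\qquad|\langle\mathcal D_Uh\rangle|\le C\mu|U|\,\|h\|_{3,p}.\tag{26}$$

By eq. (22) and the invariance of the Maxwellian, $P_sh\to\langle h\rangle_{\rm eq}$ as $s\to\infty$. Differentiating $\langle P_sh\rangle_{t-s}$ with respect to $s$ and integrating, we obtain

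$$\langle h\rangle_t-\langle h\rangle_{\rm eq}=\int_0^\infty ds\,\langle\mathcal D_{U(t-s)}P_sh\rangle_{t-s}=O(\mu A)\,\|h\|_{3,p},\tag{27}$$

where the last step uses eqs. (22) and (26).

We use eq. (27) twice. First we take $h=y$ and average over a period. This gives

$$\overline{y_1}=\overline{\langle\mathcal D_{U(t)}H\rangle_t},\qquad H=\int_0^\infty P_sy\,ds,\qquad\|H\|_{4,2}\le C.$$

Then we take $h=\mathcal D_{U(t)}H$, for which $\|h\|_{3,4}\le CA$. With $E(U)=\langle\mathcal D_UH\rangle_{\rm eq}$, we find

$$\overline{y_1}=\overline{E(U)}+O(\mu A^2).$$

We have $E(0)=0$, and eq. (26) gives $|E'|,|E''|\le C\mu$. Hence $|\overline{E(U)}|\le C\mu(|\overline U|+A^2)$. Finally, $|\overline U|\le CA^2$ by eq. (14). Thus $|\overline{y_1}|\le C\mu A^2$, which completes the proof of eq. (6).

## Rotational motion

The proof uses only that $\nu$ is a finite measure of bounded support and zero mean. It therefore covers the kinetic model of a chiral body turning about a fixed axis [2,16]. Let $r_0$ be the radius of gyration and $\omega$ the angular velocity. One sets $V=r_0\omega$ and $c=(\vec r\times\vec e_\perp)_z/r_0$, and interprets $F$ as the torque divided by $r_0$. The condition $\int c\,d\nu=0$ states that a uniform pressure exerts no torque. Equations (6)–(8) hold unchanged.

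## Current reversal

We now show that the order $\mu$ in eq. (6), and in the condition $|a|>C\mu$, cannot be improved.

At bounded $F_0$, we expand the equations for $y_1$ and $y_2=\langle Y^2\rangle$ one order further, as in [9]. With eq. (19) controlling the remainders,

$$\begin{aligned}\dot y_1&=-R'(U)y_1-\tfrac12R''(U)y_2+\mu J_1(U)+O(\mu^{3/2}),\\ \dot y_2&=-2R'(U)y_2+\mu J_2(U)+O(\mu^{3/2}),\end{aligned}\tag{28}$$

where $J_1=2\int c^3\psi_2(cU)\,d\nu$ and $J_2=4\int c^2\psi_3(cU)\,d\nu$. The errors are uniform in $\tau$. On each plateau of a slow square wave we therefore have

$$y_1=\frac\mu{R'}\Big(J_1-\frac{R''J_2}{4R'}\Big)+O(\mu^{3/2}).$$

The even part of $J_1$ is $-a-a_5U^2$. Since $\psi_3(x)-\psi_3(-x)=x^3+3x$, the odd part of $J_2$ is $-6aU-2a_5U^3$.

Let $a=O(\mu)$ and define $x$ by $Q(x)=F_0$. The two plateaus lie at $U=\pm x+ax^2/Q'(x)+O(\mu^2)$. Averaging over them gives, for $\tau\to\infty$,

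$$V_{\rm net}=\frac{x^2}{Q'(x)}\Big\{a-\mu a_5\Big[1-\frac{xQ''(x)}{2Q'(x)}\Big]\Big\}+O(\mu^{3/2}).\tag{29}$$

The square bracket tends to $1$ as $x\to0$ and to $\frac12$ as $x\to\infty$. Two conclusions follow for $a_5\neq0$, small $\mu$ and long periods. A body with $\alpha=0$, for which eq. (1) predicts no motion, does drift. A body with $a=\frac34\mu a_5$ moves in opposite directions under weak and strong forcing.

Such bodies exist. Join a cone of half-angle $\theta$, base to base, to a truncated cone of half-angle $30^\circ$ whose flat end has half the area of the common base. The body is convex, and up to a common positive factor

$$a\propto\tfrac58-\sin^2\theta,\qquad a_5\propto\tfrac{17}{32}-\sin^4\theta.$$

Near $\sin^2\theta=\frac58$, the moment $a$ passes through zero while $a_5$ stays positive.

## Loaded motor

Finally, we add a constant load $-F_L$ and consider the efficiency $\eta=F_LV_{\rm net}/\overline{F\langle V\rangle}$. For a slow, weak square wave, the lowest-order theory gives $V_{\rm net}\simeq aF_0^2-F_L$. Its efficiency is at most $\alpha^2f_0^2/4$, which is small wherever that theory applies.

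Strong forcing changes this. Equation (19) also holds under load, so as $\mu\to0$ the efficiency tends to that of eq. (5) with force $F-F_L$. Put $F_L=rF_0$, and let $\tau\to\infty$ and then $F_0\to\infty$. The plateau velocities are $U_\pm\simeq\pm\sqrt{(1\mp r)F_0/\beta_\pm}$, and

$$\eta\to r\,\frac{U_++U_-}{U_+-U_-}.$$

Take $a>0$, so that $z<1$ in eq. (12), and choose $r=(1-z)/(1+z)$. Then $|U_-|/U_+\to z$, and

$$\eta\to\Big(\frac{1-z}{1+z}\Big)^2.\tag{30}$$

For a cone, $z=\sin^{2/3}\theta$. Equation (30) gives 5% at $\theta=30^\circ$, 45% at $5^\circ$ and 76% at $1^\circ$. Within the model, a sufficiently heavy and slender cone therefore has an efficiency arbitrarily close to one.

## Conclusion

The drift of a heavy intrinsic ratchet is given by eq. (5) at all amplitudes and periods, with a relative error of order $m/M$ for any fixed shape with $\sigma_3\neq0$. The known quadratic law is its weak-forcing limit. Because the asymmetric part of the drag is exactly quadratic, $\sigma_3$ decides the direction of motion. Reversals are confined to shapes with $\sigma_3/\sigma_2=O(m/M)$, and they do occur there.

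These results concern the Boltzmann-Lorentz model at small mass ratio, and we have not evaluated the constants numerically. The model neglects recollisions [17] and diffuse reflection, which may matter for fast rotors and slender bodies. Including them, and treating particles as light as the gas molecules, remain open problems.
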